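\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
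\DeclareMathOperator{\sgn}{sgn}

\title{The Peano problem for McKean--Vlasov BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scalar backward SDE with a continuous generator of linear growth always has a solution. We show that this analogue of Peano's theorem is false for McKean--Vlasov BSDEs, and we determine the regularity in the state variable that restores it. Generators that are continuous in the law, Lipschitz in $z$ and have modulus of continuity $\rho$ in $y$ always admit a solution if and only if $\rho$ satisfies Osgood's condition. The counterexample is scalar, its generator is bounded, deterministic and independent of $z$, and its mean-field interaction is Lipschitz and arbitrarily small. All the associated particle systems have solutions, which converge to a process that jumps at deterministic times under a noise independent of the Brownian motion. We also construct a three-dimensional McKean--Vlasov BSDE with a bounded continuous generator that has no solution on any stochastic basis, even if an orthogonal martingale is allowed.
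\end{abstract}

\maketitle

\section{Introduction}

Peano's theorem says that an ordinary differential equation in finite dimension has a solution as soon as its right-hand side is continuous. Further regularity, such as the conditions of Lipschitz or Osgood, is needed only for uniqueness. The same is true of scalar backward stochastic differential equations (BSDEs): after the Lipschitz theory of Pardoux and Peng \cite{PP}, Lepeltier and San Mart\'in \cite{LSM} proved existence for every continuous generator of linear growth. This paper decides whether such a theorem holds for the McKean--Vlasov BSDE
\begin{equation}\label{MV}
Y_t=\xi+\int_t^1 f\big(s,Y_s,Z_s,\cL(Y_s,Z_s)\big)\,\ud s-\int_t^1 Z_s\,\ud W_s,\qquad t\in[0,1],
\end{equation}
where $W$ is a Brownian motion and $\cL$ denotes the law.

These equations were introduced by Buckdahn, Djehiche, Li and Peng \cite{BDLP} and Buckdahn, Li and Peng \cite{BLP} as limits of large systems of interacting BSDEs. For Lipschitz generators, their well-posedness and the backward propagation of chaos are well understood; see Lauri\`ere and Tangpi \cite{LT}, Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST} and, for sharp rates, Gao, Hu and Wen \cite{GHW}. The work closest to our question is that of Li, Liang and Zhang \cite{LLZ}. They extend the theorem of \cite{LSM} to scalar equations whose generator is continuous and \emph{nondecreasing} in the law of $Y$, so that a comparison principle is available. Cheridito and Nam \cite{CN} obtain solutions from Krasnoselskii's fixed point theorem when the non-Lipschitz part of the generator has a compactness property. One-sided Lipschitz generators are treated by He, Li and Li \cite{HLL}, and quadratic ones by Jiang, Li and Shen \cite{JLS}, where further references can be found. To our knowledge, it was not known whether continuity alone suffices, even for bounded scalar generators that do not depend on $z$.

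The simplest instance of the question already contains the answer. Take a bounded terminal value and a bounded continuous function $g(t,y)$, so that the BSDE with generator $g$ is solvable. Now add a small Lipschitz interaction:
\begin{equation}\label{scalar}
Y_t=\xi+\int_t^1\Big(g(s,Y_s)+\lambda\int_\R\ell(s,Y_s,y')\,\cL(Y_s)(\ud y')\Big)\ud s-\int_t^1Z_s\,\ud W_s .
\end{equation}
We show that this equation can fail to have a solution for every $\lambda\in(0,1]$. More precisely, we prove the following.
\begin{enumerate}
\item If the modulus of continuity of $f$ in $y$ satisfies Osgood's condition and $f$ is Lipschitz in $z$, then mere continuity in the law gives existence for \eqref{MV} in every dimension (Theorem \ref{thm:existence}).
\item For every modulus that violates Osgood's condition, for instance for every H\"older modulus of order less than one, there is an equation \eqref{scalar} with this modulus and no solution (Theorem \ref{thm:scalar}). In particular, the monotonicity assumed in \cite{LLZ} cannot be dropped.
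\item The particle systems associated with this equation are all solvable. Their solutions can be chosen so that chaos propagates, towards a discontinuous process that is not adapted to the Brownian motion (Theorem \ref{thm:particles}).
\item For systems, enlarging the filtration does not help either: there is a bounded continuous generator for which \eqref{MV} has no weak solution (Theorem \ref{thm:weak}).
\end{enumerate}
Earlier examples of backward equations without solutions rely on other features, such as quadratic growth in Frei and dos Reis \cite{FdR}, or dependence on the past of the solution in Buckdahn and Engelbert \cite{BE} and Delong and Imkeller \cite{DI}. Our results are closer in spirit to the failure of Peano's theorem in infinite-dimensional spaces, due to Dieudonn\'e \cite{Die} and Godunov \cite{God}, and to the sharpness of Osgood's condition in that setting, due to Shkarin \cite{Shk}. Those constructions do not apply here, because our vector field has to come from a function of the current state and its law.

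Both counterexamples use the same mechanism. Time is divided into blocks $[t_j,t_{j+1}]$ that accumulate at the horizon, and the law of a solution at time $t_j$ stores a number $m_j\ge0$. The terminal condition forces $m_j\to0$. Within the $j$-th block, the equation measures how far the solution is from making an unpredictable jump, and adds the result to $m_{j+1}$. A continuous process never jumps, so the result is positive. On the other hand, if $m_{j+1}>0$, the solution is forced to approximate such a jump with an error of order $m_{j+1}$. Hence
\begin{equation}\label{regress}
0<m_j\le(1+2^{-j})\,m_{j+1}\quad\text{for all }j\ge1,\qquad\text{and}\qquad m_j\longrightarrow0 .
\end{equation}
No sequence has these properties, since they give $0<m_1\le \ue\,m_j$ for all $j$. Table \ref{table} summarizes one block of the scalar example.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
Phase & Effect on the solution, going backward in time\\ \hline
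$5$ & $m_{j+1}$ is read from the law and sets the frequency of a small drift\\
$4$ & averaging leaves a small term with the sign of $\cos(X_j/m_{j+1})$\\
$3$ & the non-Osgood drift amplifies this sign to a fixed size $a_j$\\
$2$ & the size is tested, and any shortfall is added to $m_{j+1}$\\
$1$ & the predictability of the sign is tested, and added as well
\end{tabular}
\medskip
\caption{The five phases of a block. The variable $X_j$ is revealed during phase 1.}
\label{table}
\end{table}

Section \ref{sec:prelim} fixes notation and recalls two classical tools. Section \ref{sec:setting} contains the assumptions and the notions of solution. The theorems are stated in Section \ref{sec:main}, where they are reduced to auxiliary results, and Section \ref{sec:proofs} proves the latter.

\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and spaces}
Let $W$ be the canonical $d$-dimensional Brownian motion on the Wiener space $\Omega$ over $[0,1]$, and let $\mathbb F=(\cF_t)$ be its augmented filtration. For a given filtration, $\HH^2$ is the Hilbert space of progressively measurable processes with $\|X\|^2:=\E\int_0^1|X_t|^2\ud t<\infty$, and $\mathcal S^2$ is the space of c\`adl\`ag adapted processes with $\E\sup_t|X_t|^2<\infty$.

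For a Euclidean space $E$, we denote by $\mathscr P_q(E)$ the Polish space of probability measures with $\|\nu\|_q^q:=\int|x|^q\nu(\ud x)<\infty$, equipped with the Wasserstein distance $\mathcal W_q$. If $q<2$, the sets $\{\|\nu\|_2\le L\}$ are compact in $\mathscr P_q(E)$. We write $\T_a(x):=\max\{-a,\min\{x,a\}\}$, applied componentwise to vectors, and $\{x\}$ for the fractional part of $x\in\R$.

\subsection{Moduli of continuity}
A \emph{modulus} is a continuous, concave, nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is subadditive and $\rho(u)/u$ is nonincreasing, so that
\begin{equation}\label{modulus}
\rho(r)\min\{1,u/r\}\le\rho(u)\le\rho(r)(1+u/r),\qquad u\ge0,\ r>0 .
\end{equation}
It satisfies \emph{Osgood's condition} if $\int_0^1\ud u/\rho(u)=\infty$.

Let $\kappa$ be a modulus satisfying Osgood's condition, and set $G(v):=\int_1^v\ud u/\kappa(u)$. Bihari's inequality \cite{Bih} states that a bounded measurable $\varphi\ge0$ with $\varphi(t)\le\eta+\int_t^1\kappa(\varphi(s))\ud s$ for all $t$, where $\eta>0$, satisfies $\varphi\le G^{-1}(G(\eta)+1)$. This bound tends to $0$ with $\eta$.

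\subsection{Young measures}
We use the fundamental theorem on Young measures in the following form; see Balder \cite{Bal}.

\begin{lemma}\label{lem:young}
Let $\mathbb X$ be a Polish space and let $U:\mathbb X\to[0,\infty]$ have compact sublevel sets. Let $\nu^k:[0,1]\to\mathbb X$ be measurable maps with $\int_0^1U(\nu^k_t)\ud t\le L$. Then there are a subsequence and a probability kernel $\Lambda_t(\ud\nu)$ such that $\int_0^1\int U\,\ud\Lambda_t\,\ud t\le L$ and, along the subsequence,
\[
\int_0^1\varphi(t,\nu^k_t)\,\ud t\longrightarrow\int_0^1\!\!\int_{\mathbb X}\varphi(t,\nu)\,\Lambda_t(\ud\nu)\,\ud t
\]
for every $\varphi$ that is measurable in $t$, continuous in $\nu$, and such that the functions $t\mapsto\varphi(t,\nu^k_t)$ are uniformly integrable.
\end{lemma}

\section{Setting}\label{sec:setting}

Fix $n,d\ge1$, $q\in[1,2)$ and a modulus $\rho$, and set $E:=\R^n\times\R^{n\times d}$. A pair $\mathscr D=(\xi,f)$ is called a set of \emph{$\rho$-standard data} if the following hold for some $K\ge0$ and $\gamma\in\HH^2$. As usual, the argument $\omega$ is suppressed.
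\begin{enumerate}[label=\textup{\textbf{(B\arabic*)}}]
\item\label{B1} The terminal value $\xi:\Omega\to\R^n$ is Borel and square integrable.
\item\label{B2} The generator $f:[0,1]\times\Omega\times E\times\mathscr P_q(E)\to\R^n$ is progressively measurable for fixed $(y,z,\nu)$, and continuous in $\nu$ for fixed $(t,\omega,y,z)$.
\item\label{B3} $|f(t,y,z,\nu)-f(t,y',z',\nu)|\le\rho(|y-y'|)+K|z-z'|$.
\item\label{B4} $|f(t,y,z,\nu)|\le\gamma_t+K(|y|+|z|+\|\nu\|_q)$.
\end{enumerate}
No modulus of continuity and no monotonicity are required in the variable $\nu$.

The weak solutions in the next definition are the analogue of those of Buckdahn, Engelbert and R\u a\c scanu \cite{BER}.

\begin{definition}
A \emph{solution} of \eqref{MV} is a pair $(Y,Z)\in\mathcal S^2\times\HH^2$, relative to $\mathbb F$, that satisfies \eqref{MV}.

A \emph{weak solution} consists of a stochastic basis whose filtration $\mathbb G=(\cG_t)$ satisfies the usual conditions, a $\mathbb G$-Brownian motion $W$, a pair $(Y,Z)\in\mathcal S^2\times\HH^2$ relative to $\mathbb G$, and a square-integrable c\`adl\`ag martingale $M$ with $M_0=0$ and $\langle M,W\rangle=0$, such that
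\[
Y_t=\xi(W)+\int_t^1f\big(s,W,Y_s,Z_s,\cL(Y_s,Z_s)\big)\ud s-\int_t^1Z_s\,\ud W_s-(M_1-M_t).
\]
\end{definition}

\begin{remark}
Every solution is a weak solution with continuous $Y$. If $F$ denotes the generator evaluated along a weak solution, then
\begin{equation}\label{cond}
Y_t=\E\Big[\xi+\int_t^1F_s\,\ud s\,\Big|\,\cG_t\Big].
\end{equation}
Conversely, suppose that $f$ is bounded and involves neither $z$ nor the law of $Z$. Then a process satisfying \eqref{cond} yields a weak solution by the Kunita--Watanabe decomposition, and a solution if $\mathbb G=\mathbb F$. In this case we refer to $Y$ alone as the solution.
\end{remark}

\section{Existence and non-existence properties}\label{sec:main}

We begin with the positive result.

\begin{theorem}[Existence under Osgood's condition]\label{thm:existence}
Let $\rho$ satisfy Osgood's condition and let $\mathscr D$ be $\rho$-standard data. Then the set of solutions of \eqref{MV} is nonempty and compact in $\HH^2$.
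\end{theorem}

\begin{proof}
For an $E$-valued process $X\in\HH^2$, let $\Psi(X)=(Y,Z)$ solve the ordinary BSDE with terminal value $\xi$ and generator $f(t,y,z,\cL(X_t))$. This map is well defined by Lemma \ref{lem:stab}, and its fixed points are the solutions of \eqref{MV}. By Lemma \ref{lem:ball}, there is a nonempty bounded closed convex set that $\Psi$ maps into itself and that contains all fixed points. By Proposition \ref{prop:compact}, $\Psi$ is continuous and maps bounded sets to relatively compact sets. Schauder's theorem provides a fixed point, and the fixed points form a closed subset of a compact set.
\end{proof}

The main theorem shows that Osgood's condition cannot be weakened.

\begin{theorem}[Failure of Peano's theorem]\label{thm:scalar}
Let $\rho$ be a modulus that violates Osgood's condition, and let $n=d=1$. There are a bounded $\xi$ and continuous functions $g:[0,1]\times\R\to[-\frac12,\frac12]$ and $\ell:[0,1]\times\R^2\to[-\frac12,\frac12]$ with
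\begin{equation}\label{reg}
|g(t,y)-g(t,\bar y)|\le\tfrac12\rho(|y-\bar y|),\qquad|\ell(t,y,y')-\ell(t,\bar y,\bar y')|\le|y-\bar y|+|y'-\bar y'|,
\end{equation}
such that, for every $\lambda\in(0,1]$, equation \eqref{scalar} has no solution. Moreover, every weak solution jumps with positive probability at some deterministic time.
\end{theorem}

\begin{proof}
The data are constructed in Subsection \ref{sub:scalar}, where \eqref{reg} is verified. Proposition \ref{prop:scalar} shows that a weak solution which is almost surely continuous at each deterministic time produces a sequence satisfying \eqref{regress}. There is no such sequence.
\end{proof}

\begin{corollary}[Sharp criterion]
For a modulus $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho$ satisfies Osgood's condition;
\item \eqref{MV} has a solution for all $\rho$-standard data, in all dimensions;
\item for all scalar $\rho$-standard data, \eqref{MV} has a weak solution with continuous $Y$.
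\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:existence} shows that (i) implies (ii), and (ii) clearly implies (iii). If (i) fails, take the data of Theorem \ref{thm:scalar}. By \eqref{modulus},
\[
|\ell(t,y,y')-\ell(t,\bar y,y')|\le\min\{1,|y-\bar y|\}\le\rho(|y-\bar y|)/\rho(1).
\]
Hence these data are $\rho$-standard for $\lambda=\min\{1,\rho(1)/2\}$, and (iii) fails.
\end{proof}

Since $Z$ need not be bounded, the irregularity of $g$ can be moved to large values of $z$. In the absence of a mean-field term, Bahlali \cite{Bah} solves locally Lipschitz equations whose Lipschitz constants grow slowly. For \eqref{MV}, local Lipschitz continuity alone is not enough.

\begin{corollary}\label{cor:loclip}
For $n=2$ and $d=1$ there is an equation \eqref{MV} without solution whose terminal value is square integrable and whose generator is bounded, continuous, deterministic, $\mathcal W_1$-Lipschitz in $\nu$, and locally Lipschitz in $(y,z)$ uniformly in $(t,\nu)$.
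\end{corollary}

This is proved at the end of Subsection \ref{sub:scalar}. We turn to the particle system associated with \eqref{scalar}. Let $W^1,W^2,\dots$ be independent Brownian motions and let $\mathbb F^N$ be the augmented filtration of the first $N$ of them. For $i=1,\dots,N$, consider
\begin{multline}\label{particles}
Y^{i,N}_t=\xi(W^i)+\int_t^1\Big(g(s,Y^{i,N}_s)+\frac\lambda N\sum_{k=1}^N\ell(s,Y^{i,N}_s,Y^{k,N}_s)\Big)\ud s\\
-\sum_{k=1}^N\int_t^1Z^{i,k,N}_s\,\ud W^k_s .
\end{multline}

\begin{theorem}[Backward propagation of chaos towards a discontinuous limit]\label{thm:particles}
Take the data constructed for Theorem \ref{thm:scalar} and $\lambda\in(0,1]$. Then \eqref{scalar} has a weak solution $Y^*$ which jumps at deterministic times, the signs of the jumps being fair coins independent of $W$. Moreover, \eqref{particles} has a bounded $\mathbb F^N$-adapted solution for every $N$. These solutions can be chosen so that, for every $k$, the finite-dimensional distributions of $(W^i,Y^{i,N})_{i\le k}$ converge to those of $k$ independent copies of $(W,Y^*)$.
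\end{theorem}

\begin{proof}
Lemma \ref{lem:star} provides $Y^*$, Lemma \ref{lem:part} solves \eqref{particles}, and Lemma \ref{lem:conv} gives the convergence.
\end{proof}

In view of Theorem \ref{thm:particles}, one could hope for a Peano theorem in the class of weak solutions. This is false as well.

\begin{theorem}[Failure of weak existence]\label{thm:weak}
Let $n=3$, $d=1$ and $\xi=0$. There is a bounded, progressively measurable generator, jointly continuous on $[0,1]\times\Omega\times E\times\mathscr P_1(E)$, for which \eqref{MV} has no weak solution.
\end{theorem}

\begin{proof}
The generator is constructed in Subsection \ref{sub:weak}. By Proposition \ref{prop:weak}, any weak solution produces a sequence satisfying \eqref{regress}.
\end{proof}

\begin{remark}
The generator of Theorem \ref{thm:weak} depends on the Brownian path and on the law of $Z$. We do not know whether weak solutions always exist when $n=1$.
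\end{remark}

\section{Proofs of the theorems stated in Section \ref{sec:main}}\label{sec:proofs}

\subsection{Auxiliary results for Theorem \ref{thm:existence}: Existence under Osgood's condition}
In this subsection $\rho$ satisfies Osgood's condition, and all BSDEs have terminal value $\xi$. We call a progressively measurable generator $g(t,y,z)$ \emph{admissible} if it satisfies the inequality in \ref{B3} and $g(\cdot,0,0)\in\HH^2$.

The well-posedness in the next lemma is known; see Fan, Jiang and Davison \cite{FJD}. The point of the estimate is that it involves only the time integral of the difference of the generators. For Lipschitz generators, stability of this kind is due to Hu and Peng \cite{HP}.

\begin{lemma}\label{lem:stab}
Every BSDE with an admissible generator has a unique solution in $\mathcal S^2\times\HH^2$. Moreover, there is a nondecreasing function $\varpi$, depending only on $\rho$ and $K$, with $\varpi(0)=\varpi(0+)=0$ and the following property. If $(Y,Z)$ and $(Y',Z')$ are solutions for admissible generators $g$ and $g'$, and $D_t:=\int_0^t(g'-g)(s,Y_s,Z_s)\ud s$, then
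\begin{equation}\label{stab}
\|Y'-Y\|^2+\|Z'-Z\|^2\le\varpi(\delta),\qquad\text{where }\delta:=\E|D_1|^2+\|D\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The process $\Delta:=Y'-Y+D$ satisfies $\Delta_1=D_1$ and
\[
\ud\Delta_t=-\big(g'(t,Y'_t,Z'_t)-g'(t,Y_t,Z_t)\big)\ud t+(Z'_t-Z_t)\,\ud W_t .
\]
The drift is bounded by $\rho(|\Delta|)+\rho(|D|)+K|Z'-Z|$. It\^o's formula and Young's inequality give
\begin{equation}\label{ito}
\E|\Delta_t|^2+\frac12\E\int_t^1|Z'_s-Z_s|^2\ud s\le\eta+\int_t^1\E\big[\kappa(|\Delta_s|^2)\big]\ud s,
\end{equation}
where $\eta:=\E|D_1|^2+\|\rho(|D|)\|^2$ and $\kappa(v):=2\sqrt v\,\rho(\sqrt v)+(1+2K^2)v$. By \eqref{modulus} with $r=\sqrt\delta$, we have $\eta\le\delta+4\rho(\sqrt\delta)^2$.

The right derivative of $\kappa$ at $u^2$ is $\rho(u)/u+\rho'_+(u)+1+2K^2$, which is nonincreasing, so $\kappa$ is a modulus. It satisfies Osgood's condition, because $\kappa(u^2)\le Cu\rho(u)$ for $u\le1$. By the inequalities of Jensen and Bihari, $\sup_t\E|\Delta_t|^2$ is bounded by a function of $\delta$ that vanishes as $\delta\to0$. Inserting this bound in \eqref{ito} yields \eqref{stab}, and uniqueness follows.

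For existence, let $g_k$ be the convolution of $g$, in the variable $y$, with a smooth probability density supported in the ball of radius $1/k$. Then $g_k$ is admissible and Lipschitz, and $|g_k-g|\le\rho(1/k)$. The corresponding solutions $(Y^k,Z^k)$ exist by \cite{PP}, and by \eqref{stab} they converge in $\HH^2$ to some $(Y,Z)$. By \ref{B3} and \eqref{modulus}, $g_k(\cdot,Y^k,Z^k)\to g(\cdot,Y,Z)$ in $\HH^2$. Hence $Y^k$ converges in $\mathcal S^2$, and the limit solves the equation.
\end{proof}

\begin{lemma}\label{lem:ball}
There are constants $\beta,C>0$ such that, for the norm $\|X\|_\beta^2:=\E\int_0^1\ue^{\beta t}|X_t|^2\ud t$, the ball $\{\|X\|_\beta^2\le4C\}$ is mapped into itself by $\Psi$ and contains all its fixed points.
\end{lemma}

\begin{proof}
Let $(Y,Z)=\Psi(X)$. It\^o's formula, \ref{B4} and the bound $\|\cL(X_t)\|_q^2\le\E|X_t|^2$ give
\begin{align*}
\beta\|Y\|_\beta^2+\|Z\|_\beta^2
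&\le\ue^\beta\E|\xi|^2+2\|Y\|_\beta\big(\|\gamma\|_\beta+K\|Y\|_\beta+K\|Z\|_\beta+K\|X\|_\beta\big)\\
&\le C+(1+2K+6K^2)\|Y\|_\beta^2+\tfrac12\|Z\|_\beta^2+\tfrac14\|X\|_\beta^2,
\end{align*}
with $C:=1+\ue^\beta\E|\xi|^2+\|\gamma\|^2_\beta$. For $\beta=\frac32+2K+6K^2$ this reads $\|\Psi(X)\|_\beta^2\le2C+\frac12\|X\|_\beta^2$, which implies both claims.
\end{proof}

\begin{proposition}\label{prop:compact}
The map $\Psi$ is continuous on $\HH^2$ and maps bounded sets to relatively compact sets.
\end{proposition}

\begin{proof}
Let $\|X^k\|^2\le L$ and $\nu^k_t:=\cL(X^k_t)$. Apply Lemma \ref{lem:young} with $\mathbb X=\mathscr P_q(E)$ and $U(\nu)=\|\nu\|_2^2$, and pass to the resulting subsequence. The generator
\[
g(t,y,z):=\int f(t,y,z,\nu)\,\Lambda_t(\ud\nu)
\]
is admissible by \ref{B3}, \ref{B4} and Jensen's inequality. Let $(Y,Z)$ be the corresponding solution, and set
\[
D^k_t:=\int_0^t\big(f(s,Y_s,Z_s,\nu^k_s)-g(s,Y_s,Z_s)\big)\ud s .
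\]
Fix $t$, and fix an $\omega$ for which $\gamma$, $Y$ and $Z$ are square integrable in time. The function $\varphi(s,\nu):=\one_{\{s\le t\}}f(s,Y_s,Z_s,\nu)$ is continuous in $\nu$, and the functions $s\mapsto\varphi(s,\nu^k_s)$ are bounded in $L^2(\ud s)$ by \ref{B4}. Lemma \ref{lem:young} therefore gives $D^k_t\to0$. In addition,
\[
|D^k_t|\le2\int_0^1\big(\gamma_s+K|Y_s|+K|Z_s|\big)\ud s+2K\sqrt L,
\]
and the right-hand side is square integrable. Thus $\E|D_1^k|^2+\|D^k\|^2\to0$, and \eqref{stab} shows that $\Psi(X^k)\to(Y,Z)$. This proves relative compactness.

Now let $X^k\to X$ in $\HH^2$. Every subsequence has a further subsequence along which $\nu^k_t\to\cL(X_t)$ in $\mathscr P_q(E)$ for almost every $t$. Along it we may take $\Lambda_t=\delta_{\cL(X_t)}$, so the limit found above is $\Psi(X)$.
\end{proof}

\subsection{Auxiliary results for Theorem \ref{thm:scalar}: Failure of Peano's theorem}\label{sub:scalar}
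In this subsection $\int_0^1\ud u/\rho(u)<\infty$. Replacing $\rho$ by $\min\{\rho,1\}$, we may assume that $\rho\le1$. Let $R$ be the inverse of $x\mapsto\int_0^x\ud u/\rho(u)$. Then $R(0)=0$, $R'=\rho(R)$, and $0<R(x)\le x$ for $x>0$.

\subsubsection*{Blocks and phases}
For $j\ge0$ put
\[
p_j:=2^{-j-1},\qquad b_j:=2^{-j-4},\qquad\varepsilon_j:=b_j^2/2 .
\]
For $j\ge1$ put $t_j:=1-2^{-j}$, and divide the block $I_j:=[t_j,t_{j+1}]$ into five equal parts by the points $t_j=s_j^0<s^1_j<\dots<s_j^5=t_{j+1}$. We call $[s_j^{k-1},s_j^k]$ \emph{phase $k$} of the block. Let $w_j^k$ be the symmetric tent function of height $\varepsilon_j$ supported on phase $k$. On phase 3 define
\[
r_j(t):=R\Big(\int_t^{s_j^3}w_j^3(s)\,\ud s\Big),\qquad a_j:=r_j(s_j^2)\in(0,\varepsilon_j].
\]
Thus $r_j$ decreases strictly from $a_j$ to $0$, and $-r_j'=w_j^3\,\rho(r_j)$.

\subsubsection*{The terminal value}
Let $A_0,A_1,\dots$ be a partition of $\Omega$ into $\sigma(W_{1/2})$-measurable events with $\PP(A_j)=p_j$. Put $c_0:=0$ and, for $j\ge1$,
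\[
c_j:=1+2^{-j},\qquad X_j:=b_j\big\{W_{s_j^1}-W_{s_j^0}\big\},\qquad\sigma_j:=\sgn\big(W_{s_j^4}-W_{s_j^3}\big).
\]
The terminal value is
\[
\xi:=\sum_{j\ge1}\one_{A_j}(c_j+\sigma_jX_j).
\]

\subsubsection*{The generator}
For $j\ge0$ let $\chi_j(y)$ equal $1$ if $|y-c_j|\le2b_j$, equal $0$ if $|y-c_j|\ge3b_j$, and be affine in between. Set
\[
h(v,m):=\begin{cases}m^2\cos(v/m),&m>0,\\0,&m\le0,\end{cases}
\qquad Q_j(t,v):=w_j^1(t)\,|v|+w_j^2(t)\,(a_j-|v|)^+ .
\]
Let $g_j(t,v):=-r_j'(t)\,\T_1(v/r_j(t))$ for $t\in(s_j^2,s_j^3)$, and $g_j(t,v):=0$ for all other $t$. For $t\in I_j$ define
\begin{align*}
g(t,y)&:=\chi_j(y)\,g_j(t,y-c_j),\\
\ell(t,y,y')&:=\chi_0(y)\chi_j(y')\,Q_j(t,y'-c_j)+w_j^5(t)\,\chi_j(y)\chi_0(y')\,h(y-c_j,y'),
\end{align*}
and let $g=\ell=0$ for $t<1/2$ and for $t=1$.

Each term is bounded by the tent function that it contains, and these live on different phases. Hence
\begin{equation}\label{small}
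|g|+|\ell|\le\varepsilon_j\quad\text{on }I_j,
\end{equation}
and $g$ and $\ell$ are continuous. For $|v|,|m|\le1$ we have $|\partial_vh|\le1$ and $|\partial_mh|\le3$. So on $I_j$ the function $\ell$ is Lipschitz in each of $y$ and $y'$, with constant at most $\varepsilon_j(b_j^{-1}+3)\le1$. Finally, let $t\in(s_j^2,s_j^3)$, $r=r_j(t)\le b_j$ and $u=|y-\bar y|$. By \eqref{modulus},
\[
|g(t,y)-g(t,\bar y)|\le\varepsilon_j\,\rho(r)\min\{2,\,u/b_j+u/r\}\le2\varepsilon_j\,\rho(u).
\]
This proves \eqref{reg}.

Multiplying $\ell$ by $\lambda\in(0,1]$ amounts to multiplying $w_j^1$, $w_j^2$ and $w_j^5$ by $\lambda$. From now on we use only that these three functions are continuous, bounded by $\varepsilon_j$, positive inside their phases and zero outside. We may therefore take $\lambda=1$, here and in Subsection \ref{sub:part}.

We work on an arbitrary stochastic basis on which $W$ is a $\mathbb G$-Brownian motion. The first lemma shows that the cut-off functions recognize the events $A_j$.

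\begin{lemma}\label{lem:loc}
Let $F$ be bounded and progressively measurable, with $|F|\le\varepsilon_j$ on $I_j$ for all $j\ge1$, and let $Y$ be given by \eqref{cond}. Then, for $t\in I_j$,
\[
\chi_j(Y_t)=\one_{A_j}\qquad\text{and}\qquad\chi_0(Y_t)=\one_{A_0}.
\]
\end{lemma}

\begin{proof}
Since $A_i\in\cG_{1/2}$, we have $|Y_t-c_i|\le b_i+b_j$ on $A_i$. Let $l\in\{0,j\}$, so that $b_j\le b_l$. If $i=l$, then $|Y_t-c_l|\le2b_l$. If $i\ne l$, then $|c_i-c_l|\ge8\max\{b_i,b_l\}$, and so $|Y_t-c_l|\ge3b_l$.
\end{proof}

The next lemma describes a single block.

\begin{lemma}\label{lem:block}
Let $j\ge1$ and $A\in\cG_{t_j}$, and let $m,p$ be $\cG_{t_j}$-measurable with values in $(0,1]$. On $A$, the equation
\begin{equation}\label{block}
V_t=\E\Big[\sigma_jX_j+\int_t^{t_{j+1}}\big(g_j(s,V_s)+p\,w_j^5(s)\,h(V_s,m)\big)\ud s\,\Big|\,\cG_t\Big],\qquad t\in I_j,
\end{equation}
has a unique bounded c\`adl\`ag solution. It is a measurable function of $m$, $p$ and the increments of $W$ on $I_j$. Moreover, on $A$:
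\begin{enumerate}
\item $g_j(t,V_t)=-r_j'(t)\sgn\cos(X_j/m)$ for $t\in(s_j^2,s_j^3)$;
\item $|V_t|\le3\pi m\big/\big(b_j(s_j^1-t)^{1/2}\big)$ for $t\in[s_j^0,s_j^1)$;
\item $\int_{I_j}Q_j(t,V_t)\,\ud t\le2^{-j}m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$ and determine $V$ backward in time, phase by phase. The formulas that we obtain also define a solution.

\emph{Phase 5.} Let $(\Phi_\theta)_{\theta\in\R}$ be the flow of the Lipschitz vector field $h(\cdot,m)$, and let $\theta(t):=p\int_t^{s^5}w^5(s)\ud s$. Since $\sigma X$ is $\cG_{s^4}$-measurable, $\Phi_{\theta(t)}(\sigma X)$ solves \eqref{block} on this phase. It is the only solution, by Gronwall's lemma. Put $\theta:=\theta(s^4)\in(0,\varepsilon]$.

\emph{Phase 4.} The drift vanishes, $X$ is $\cG_{s^3}$-measurable, and $\sigma$ is a symmetric sign independent of $\cG_{s^3}$. As $h(\cdot,m)$ is even, we have $\Phi_\theta(-x)=-\Phi_{-\theta}(x)$. Hence
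\[
V_{s^3}=S(X),\qquad\text{where }S(x):=\tfrac12\big(\Phi_\theta(x)-\Phi_{-\theta}(x)\big).
\]
The orbits of a scalar flow are constant or strictly monotone, so $\sgn S(x)=\sgn\cos(x/m)$. Since $X$ has a density and is independent of $m$, it follows that $S(X)\ne0$ almost surely. Furthermore, $h(x+\pi m,m)=-h(x,m)$ gives $\Phi_\theta(x+\pi m)=\pi m+\Phi_{-\theta}(x)$, and therefore $S(x+\pi m)=-S(x)$.

\emph{Phase 3.} We claim that $V_t=S(X)+r(t)\sgn S(X)$. Fix $\delta>0$ and work on the event $\{S(X)\ge\delta\}\in\cG_{s^1}$. Suppose that $V_u=S(X)+r(u)$ for some $u$ in this phase, as is the case for $u=s^3$. Consider the times $t\in[s^2,u]$ with $r(t)-r(u)\le\delta/2$. The drift is at least $r'$, so
\[
V_t\ge S(X)+r(u)-\big(r(t)-r(u)\big)\ge r(t).
\]
At these times the drift therefore equals $-r'$, and so $V_t=S(X)+r(t)$. Finitely many such steps cover the phase. The event $\{S(X)\le-\delta\}$ is symmetric. Letting $\delta\to0$ proves the claim and (i).

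\emph{Phase 2.} The drift vanishes, so $V_t=H(X)$ with $H:=S+a\sgn S$. In particular $|V_t|\ge a$, and $Q(t,V_t)=0$.

\emph{Phase 1.} Here $V_t=\E[H(X)|\cG_t]=\int_\R H(b\{x\})\varphi(x)\,\ud x$, where $\varphi$ is a Gaussian density with variance $v=s^1-t\le1$. We have $|H|\le\theta m^2+a\le1$ and $H(x+\pi m)=-H(x)$, so the integral of $H$ over any bounded interval is at most $\pi m$ in absolute value. Integration by parts on $[k,k+1]$, for $k\in\mathbb Z$, gives
\[
\Big|\int_k^{k+1}H(b\{x\})\varphi(x)\,\ud x\Big|\le\frac{\pi m}b\Big(\varphi(k+1)+\int_k^{k+1}|\varphi'|\Big)\le\frac{\pi m}b\int_k^{k+1}\big(\varphi+2|\varphi'|\big).
\]
Summing over $k$ and using $1+4/\sqrt{2\pi v}\le3/\sqrt v$, we obtain (ii). Consequently
\[
\int_{I_j}Q(t,V_t)\,\ud t\le6\pi m\,\varepsilon/b=3\pi b\,m\le2^{-j}m,
\]
which is (iii).
\end{proof}

In the opposite direction, every c\`adl\`ag function $v$ on $I_j$ satisfies
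\begin{equation}\label{positive}
\int_{I_j}Q_j(t,v(t))\,\ud t>0\qquad\text{if $v$ is continuous at }s_j^1 .
\end{equation}
Indeed, if the integral vanishes, then $v=0$ almost everywhere on phase 1 and $|v|\ge a_j$ almost everywhere on phase 2.

\begin{proposition}\label{prop:scalar}
Let $Y$ be a weak solution of \eqref{scalar} that is almost surely continuous at each of the times $s_j^1$. Then $Y_{t_j}$ equals a constant $m_j$ on $A_0$, and these constants satisfy \eqref{regress}.
\end{proposition}

\begin{proof}
By \eqref{small}, Lemma \ref{lem:loc} applies. Put $V^j:=Y-c_j$ and $\psi(t):=\E[\one_{A_j}Q_j(t,V^j_t)]$ for $t\in I_j$. On $I_j$, the generator along the solution is
\[
F_t=\one_{A_0}\psi(t)+\one_{A_j}\Big(g_j(t,V^j_t)+w_j^5(t)\,\E\big[\one_{A_0}h(v,Y_t)\big]\Big|_{v=V_t^j}\Big).
\]
On $A_0$ we have $\xi=0$, and hence $Y_t=m(t):=\int_t^1\psi(s)\ud s$ for $t\ge1/2$. Thus $m_j=m(t_j)$ belongs to $[0,\varepsilon_j]$ and tends to $0$. By \eqref{positive},
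\begin{equation}\label{increment}
m_j-m_{j+1}=\E\Big[\one_{A_j}\int_{I_j}Q_j(t,V^j_t)\,\ud t\Big]>0 .
\end{equation}
In particular, all the $m_j$ are positive.

On phase 5 of $I_j$ we have $m(t)=m_{j+1}$. On $A_j$ the drift vanishes after $t_{j+1}$, so $V^j_{t_{j+1}}=\sigma_jX_j$ there. Therefore $V^j$ solves \eqref{block} on $A_j$, with $m=m_{j+1}$ and $p=p_0$. Lemma \ref{lem:block}(iii) and \eqref{increment} give $m_j-m_{j+1}\le2^{-j}m_{j+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loclip}]
Use the construction above with $\rho(u)=\min\{2\sqrt u,1\}$, for which $R(x)=x^2$ on $[0,\frac12]$. Let $\zeta(t):=\log(1/r_j(t))$ for $t\in(s_j^2,s_j^3)$, and $\zeta(t):=0$ outside these intervals. Since $r_j(t)^{1/2}\ge\varepsilon_j(s_j^3-t)^2/4$, we have $\int_{I_j}\zeta^2\ud t=O(j^22^{-j})$. Hence $\zeta\in L^2[0,1]$.

Define $\widetilde g(t,y,u)$ like $g(t,y)$, but with the denominator $r_j(t)$ inside $\T_1$ replaced by $\max\{r_j(t),\ue^{-|u|}\}$. This function is bounded and continuous. On $\{|u|\le L\}$ it is Lipschitz in each of $y$ and $u$, with constant at most $1+\ue^L$. Consider the terminal value $(\xi,\int_0^1\zeta\,\ud W)$ and the generator
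\[
\Big(\widetilde g(t,y^1,z^2)+\int\ell(t,y^1,y')\,\nu^1(\ud y'),\ 0\Big),
\]
where $\nu^1$ is the marginal of $\nu$ corresponding to $y^1$. Any solution has $Z^2=\zeta$. Since $\widetilde g(t,y,\zeta(t))=g(t,y)$, its first component solves \eqref{scalar}, which is impossible.
\end{proof}

\subsection{Auxiliary results for Theorem \ref{thm:particles}: The particle systems}\label{sub:part}
We keep the notation of Subsection \ref{sub:scalar}. Let $\bar r_j$ equal $a_j$ on $[s_j^1,s_j^2]$, equal $r_j$ on $[s_j^2,s_j^3]$, and vanish elsewhere.

\begin{lemma}\label{lem:star}
Let $\eta_1,\eta_2,\dots$ be independent symmetric signs, independent of $W$. Let $\mathbb G$ be the usual augmentation of the filtration generated by $W$ and the processes $\eta_j\one_{[s_j^1,1]}$. Then
\begin{equation}\label{star}
Y^*_t:=\E[\xi|\cF_t]+\sum_{j\ge1}\one_{A_j}\,\eta_j\,\bar r_j(t)
\end{equation}
is a weak solution of \eqref{scalar}.
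\end{lemma}

\begin{proof}
The process $Y^*$ satisfies \eqref{cond} with $F_t=-\one_{A_j}\eta_jr_j'(t)$ on phase 3 of $I_j$, and $F_t=0$ at all other times. So Lemma \ref{lem:loc} applies. On $A_j$ we have $Q_j(t,Y_t^*-c_j)=0$ and $g_j(t,Y^*_t-c_j)=F_t$ for $t\in I_j$. On $A_0$ we have $Y^*_t=0$ for $t\ge1/2$, and $h(\cdot,0)=0$. Hence the interaction term vanishes, and the generator along $Y^*$ equals $F$.
\end{proof}

Write $A_j^i$, $X_j^i$, $\sigma_j^i$ and $\xi^i$ for the objects built from $W^i$, and put $p_j^N:=\frac1N\sum_{i\le N}\one_{A_j^i}$. Only finitely many of these fractions are nonzero, which is what makes the particle system solvable.

\begin{lemma}\label{lem:part}
For every $N$, the system \eqref{particles} has a bounded $\mathbb F^N$-adapted solution.
\end{lemma}

\begin{proof}
Let $J$ be the largest index with $p_J^N>0$. We define $\cF^N_{1/2}$-measurable variables $m_j^N\in[0,\varepsilon_j]$ by backward induction. For $j>J$, set $m_j^N:=0$ and $\psi^N:=0$ on $I_j$.

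Let $1\le j\le J$. If $m_{j+1}^N$ and $p_0^N$ are both positive, let $V^{i,j}$ be the solution of \eqref{block} with these parameters, driven by $W^i$. Otherwise let $V^{i,j}_t:=\E[\sigma^i_jX^i_j|\cF^N_t]$. This process also solves \eqref{block}, because it vanishes on phase 3 and the term containing $h$ is zero. In both cases $V^{i,j}$ is continuous and bounded by $1$. Set
\[
\psi^N_t:=\frac1N\sum_{i=1}^N\one_{A_j^i}Q_j(t,V^{i,j}_t)\quad\text{for }t\in I_j,\qquad
m_j^N:=m_{j+1}^N+\E\Big[\int_{I_j}\psi^N_t\,\ud t\,\Big|\,\cF^N_{1/2}\Big].
\]
Now let $F^i:=0$ before time $1/2$ and
\[
F^i_t:=\one_{A_0^i}\psi_t^N+\one_{A_j^i}\big(g_j(t,V_t^{i,j})+p_0^Nw_j^5(t)\,h(V_t^{i,j},m_{j+1}^N)\big),\qquad t\in I_j,
\]
and define $Y^{i,N}_t:=\E[\xi^i+\int_t^1F_s^i\,\ud s|\cF^N_t]$. We have $|F^i|\le\varepsilon_j$ on $I_j$, so Lemma \ref{lem:loc} applies to each particle.

On $A_j^i$ we have $Y^{i,N}=c_j+V^{i,j}$ on $I_j$. On each block, $\psi^N$ depends only on $\cF^N_{1/2}$ and on the Brownian increments in that block. Hence, on $A_0^i$, we have $Y^{i,N}=m_{j+1}^N$ during phase 5 of $I_j$. It follows that $F^i$ coincides with the generator in \eqref{particles}. The martingale representation theorem provides the processes $Z^{i,k,N}$.
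\end{proof}

\begin{lemma}\label{lem:conv}
For the solutions constructed in Lemma \ref{lem:part} and every $k$, the finite-dimensional distributions of $(W^i,Y^{i,N})_{i\le k}$ converge to those of $k$ independent copies of $(W,Y^*)$.
\end{lemma}

\begin{proof}
Fix $l\ge1$. Almost surely, $p_0^N,\dots,p_l^N$ are positive for all large $N$. For such $N$, \eqref{positive} and Lemma \ref{lem:block}(iii) give
\[
0<m_l^N\le\dots\le m_1^N\le\ue\,m_l^N\le\ue\,\varepsilon_l .
\]
Since $l$ is arbitrary, each $m_j^N$ is almost surely positive for large $N$ and tends to $0$.

Put $\eta_j^{i,N}:=\sgn\cos(X_j^i/m_{j+1}^N)$, with the value $0$ if $m_{j+1}^N=0$. We claim that, for every $t$,
\begin{equation}\label{approx}
Y_t^{i,N}-\E[\xi^i|\cF^N_t]-\sum_{j\ge1}\one_{A_j^i}\,\eta_j^{i,N}\,\bar r_j(t)\longrightarrow0\quad\text{in probability.}
\end{equation}
Let $t\ge1/2$. On $A_0^i$ the left-hand side is nonnegative, and its integral over this event is at most $\E[m_1^N]\to0$. On $A_j^i$, the claim follows from Lemma \ref{lem:block}(ii) if $t<s_j^1$. If $t\ge s_j^1$, it follows from Lemma \ref{lem:block}(i) and the bound $|h(\cdot,m)|\le m^2$. For $t<1/2$, take conditional expectations in the case $t=1/2$; all terms are uniformly bounded.

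By \eqref{star} and \eqref{approx}, it remains to show that the signs $\eta_j^{i,N}$ converge in law, jointly with $W^1,\dots,W^k$, to independent symmetric signs that are independent of these Brownian motions. For this it suffices that
\begin{equation}\label{mixing}
\E\Big[\phi\prod_{(i,j)\in B}\eta_j^{i,N}\Big]\longrightarrow0
\end{equation}
for every nonempty finite set $B$ of pairs with $i\le k$, and every bounded measurable function $\phi$ of $W^1,\dots,W^k$.

By density in $L^1$, we may take for $\phi$ a finite product $\phi_0\prod\phi_{i,j}$ of bounded factors, where $\phi_0$ is $\cF^k_{1/2}$-measurable and $\phi_{i,j}$ depends on the increments of $W^i$ on $I_j$. Conditionally on $\cF^N_{1/2}$, the expectation factorizes. For $(i,j)\in B$, the corresponding factor is $\E[\phi_{i,j}\sgn\cos(X_j^i/m)]$ evaluated at $m=m^N_{j+1}$. It tends to $0$ by the Riemann--Lebesgue lemma for periodic functions of mean zero, because $X_j^i$ has a density. Bounded convergence gives \eqref{mixing}.
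\end{proof}

\subsection{Auxiliary results for Theorem \ref{thm:weak}: Failure of weak existence}\label{sub:weak}
The test $Q_j$ can be passed by a jump, so we need one that cannot be passed on any basis. The new test asks a martingale to have a nonzero integrand with respect to $W$ and, at the same time, to be orthogonal to $W$. Stochastic integrals of rapidly oscillating signs come arbitrarily close to doing both.

We keep the blocks $I_j$ and redefine all other notation. Divide $I_j$ into three equal parts by $t_j<\alpha_j<\beta_j<t_{j+1}$, and put $a_j:=4^{-j}$. Let $r_j:I_j\to[0,a_j]$ be rescaled copies of a single $C^1$ function such that $r_j$ and $r_j'$ vanish at both ends of $I_j$, and $r_j$ increases strictly on the first third, equals $a_j$ on the middle third, and decreases strictly on the last third. Then $\sup|r_j'|=O(2^{-j})$. Let $w_j$ be the tent function of height $a_j$ on $[\alpha_j,\beta_j]$.

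For $t\in[\alpha_j,\beta_j]$ and $m>0$, set
\[
X_t:=W_t-W_{\alpha_j},\qquad e_t:=\ue^{-(\beta_j-t)/2}\sin X_t,\qquad B_t^m:=\int_{\alpha_j}^t(-1)^{\lfloor s/m\rfloor}\,\ud W_s,
\]
and
\[
\Gamma_j(m):=\big(\sin B^m_{\beta_j},\ \sin B^m_{\beta_j}\sin X_{\beta_j}\big).
\]
The process $e$ is a continuous martingale on $[\alpha_j,\beta_j]$. The variable $B^m_{\beta_j}$ is an alternating sum of increments of $W$, and it is jointly continuous in $m>0$ and in the path $W$. Hence $m\Gamma_j(m)$, extended by $0$ at $m=0$, is continuous on $[0,1]\times\Omega$.

Write $y=(v^1,v^2,x)\in\R^3$ and $v=(v^1,v^2)$. For $\nu\in\mathscr P_1(E)$ put
\[
\mathsf m(\nu):=\min\Big\{1,\Big(\int x\,\ud\nu\Big)^+\Big\},\qquad\mathsf s(\nu):=\int\min\{|z^1|^2,1\}\,\ud\nu .
\]
The first two components of the generator are
\[
\begin{cases}
-r_j'(t)\,\T_2\big(v/r_j(t)\big),&t\in(t_j,\alpha_j),\\[2pt]
-r_j'(t)\big[(1-m)\,\T_1\big(v/r_j(t)\big)+m\,\Gamma_j(m)\big]\ \text{ with }m=\mathsf m(\nu),&t\in(\beta_j,t_{j+1}),
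\end{cases}
\]
and the third component is
\begin{equation}\label{test}
w_j(t)\Big[\min\big\{|v^2-v^1e_t|,1\big\}+\big(a_j^2/4-\mathsf s(\nu)\big)^+\Big],\qquad t\in(\alpha_j,\beta_j).
\end{equation}
Each component is zero at all other times. This generator is bounded and progressively measurable. It is jointly continuous, because $r_j'$ and $w_j$ vanish at the ends of the intervals concerned and tend to $0$ uniformly as $j\to\infty$.

\begin{proposition}\label{prop:weak}
Let $(Y,Z,M)$ be a weak solution for this generator and $\xi=0$. Then the numbers $m_j:=\E[Y^3_{t_j}]$ satisfy \eqref{regress}.
\end{proposition}

\begin{proof}
Write $V=(V^1,V^2):=(Y^1,Y^2)$; bounds on $V$ are meant componentwise. The function $t\mapsto\E[Y_t^3]$ is continuous and nonincreasing, takes values in $[0,1]$ and vanishes at $t=1$. It equals $m_{j+1}$ on $[\beta_j,t_{j+1}]$. The difference $m_j-m_{j+1}$ is the expected time integral of \eqref{test} along the solution.

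\emph{Step 1: $V_{t_j}=0$ for every $j$.} The drift of each component of $V$ has absolute integral at most $3a_i$ over $I_i$. Hence $|V_{t_{j+1}}|\le3\sum_{i>j}a_i=a_j$, and $|V_{\alpha_j}|\le2a_j$. On $(t_j,\alpha_j]$, the process
\[
\frac{r_j(t)}{a_j}\,\E[V_{\alpha_j}|\cG_t]
\]
is bounded by $2r_j(t)$, so it solves the same equation as $V$. The generator is Lipschitz in $v$ on $[t,\alpha_j]$ for each $t>t_j$, so the two processes coincide by Gronwall's lemma. Right-continuity gives $V_{t_j}=0$.

\emph{Step 2: $m_j>m_{j+1}$ for every $j$.} Suppose not. Then both terms in \eqref{test} vanish almost everywhere along the solution. By right-continuity, $V^2=V^1e$ on $[\alpha_j,\beta_j)$. On this interval $V^1$, $V^2$ and $e$ are martingales, so the covariation $[V^1,e]$ is a local martingale. It is continuous and of finite variation, and therefore constant. Since $\langle M,W\rangle=0$,
\[
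0=\ud[V^1,e]_t=Z_t^1\,\ue^{-(\beta_j-t)/2}\cos X_t\,\ud t .
\]
Thus $Z^1=0$ almost everywhere on $(\alpha_j,\beta_j)$. The second term in \eqref{test} then equals $a_j^2/4$, a contradiction. In particular, all the $m_j$ are positive.

\emph{Step 3: $V_{\beta_j}=a_j\Gamma_j(m)$, where $m:=m_{j+1}\in(0,1]$.} For $t\in[\beta_j,t_{j+1}]$ let $\Delta_t:=V_t-r_j(t)\Gamma_j(m)$. By Step 1, applied to $j+1$,
\[
\Delta_t=(1-m)\,\E\Big[\int_t^{t_{j+1}}|r_j'(s)|\Big(\T_1\big(V_s/r_j(s)\big)-\Gamma_j(m)\Big)\ud s\,\Big|\,\cG_t\Big].
\]
Since $\T_1(\Gamma_j(m))=\Gamma_j(m)$, the difference in the integrand is bounded by $\min\{2,|\Delta_s|/r_j(s)\}$. By induction, $|\Delta_t|\le2(1-m)^kr_j(t)$ for every $k\ge1$. Hence $\Delta=0$.

\emph{Step 4: $m_j-m_{j+1}\le2^{-j}m_{j+1}$.} For $t\in[\alpha_j,\beta_j]$, Step 3 gives $V_t=a_j\E[\Gamma_j(m)|\cG_t]$. Write $B=B^m$, $\tau=\beta_j-t$ and $\vartheta=\int_t^{\beta_j}(-1)^{\lfloor s/m\rfloor}\ud s$, so that $|\vartheta|\le\min\{\tau,m\}$. The increments of $B\mp X$ over $[t,\beta_j]$ are centred Gaussian, independent of $\cG_t$, and have variances $2(\tau\mp\vartheta)$. Using $2\sin B\sin X=\cos(B-X)-\cos(B+X)$, we find
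\[
V_t^1=a_j\,\ue^{-\tau/2}\sin B_t,\qquad
V_t^2=\frac{a_j}2\Big(\ue^{-\tau+\vartheta}\cos(B_t-X_t)-\ue^{-\tau-\vartheta}\cos(B_t+X_t)\Big).
\]
The product $V^1_te_t$ is given by the second formula with $\vartheta$ replaced by $0$. All the exponents are nonpositive, so $|V_t^2-V_t^1e_t|\le|\vartheta|\le m$.

By It\^o's formula, $|Z_t^1|=a_j\ue^{-\tau/2}|\cos B_t|\le1$ almost everywhere. Since $\ue^{-\tau}\ge\frac12$ and $\E[\cos^2B_t]\ge\frac12$, we get $\mathsf s(\cL(Y_t,Z_t))\ge a_j^2/4$. So the second term in \eqref{test} vanishes, and $m_j-m_{j+1}\le a_jm\le2^{-j}m_{j+1}$.
\end{proof}

\end{document}
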